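\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\su}{\mathfrak u}
\newcommand{\m}{\mathfrak m}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\Rm}{\mathscr R}
\newcommand{\Km}{\mathscr K}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\triangleleft}
\newcommand{\Ab}{\overline{A}}

\title[Quantum symmetric spaces at roots of unity]{Quantum symmetric spaces at roots of unity via universal K-matrices}
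\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected complex semisimple group with an involution $\theta$. At a root of unity of odd order $\ell$, the quantized coordinate ring of $\cS=G/G^\theta$ is a finite module over a central copy of $\C[\cS]$. We determine the number and the dimension of its irreducible modules over every point of $\cS$. If $\ell$ is prime to the bad primes of $G$, then the dimension is $\ell^{d/2}$, where $d$ is the dimension of the symplectic leaf through the point. This proves a conjecture of Song and Zhang. The main tool is an exchange relation obtained from Kolb's 2-tensor universal K-matrix.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$. At a root of unity $\zeta$ of order $\ell$, the quantized coordinate ring $\cO_\zeta[G]$ is a finite module over a central copy of $\C[G]$, so that every irreducible module lies over a point of $G$. These modules were studied by C.~De Concini, V.~Lyubashenko and C.~Procesi \cite{DL94}, \cite{DP97}. If $\ell$ is prime to the bad primes of $G$, then their dimension is $\ell^{d/2}$, where $d$ is the dimension of the symplectic leaf through the point. Throughout this paper $\ell>1$ is odd, and prime to $3$ if $\g$ has a factor of type $G_2$.

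Let $\theta$ be an involution of $G$ with Satake diagram $(X,\tau)$, and set $\cS=G/G^\theta$. G.~Letzter quantized $U(\g^\theta)$ as a coideal subalgebra $B\subset U_q(\g)$ \cite{Le99}. The $B$-invariant functions specialize to a subalgebra $A=\cO_\zeta[\cS]$ of $\cO_\zeta[G]$, whose representation theory was recently taken up by J.~Song and W.~Zhang \cite{SZ26}. It contains $\C[\cS]$ in its center, and every irreducible $A$-module factors through a fibre algebra $A(x)=A/\m_xA$ with $x\in\cS$.

The space $\cS$ is a conjugacy class in the component $G\sigma$ of $G\rtimes\langle\sigma\rangle$, where $\sigma$ is the diagram automorphism $-w_0\tau$. It is hence a union of strata $\cS_w=\cS\cap B^+w\sigma B^-$, where $w$ runs over the Weyl group $W$. By a theorem of J.-H.~Lu \cite{Lu14}, the symplectic leaves in $\cS_w$ have dimension
\begin{align}\label{eq:dw}
 d_w=\dim\cS-|w|-\dim\ker(1+w\sigma),
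\end{align}
where $|w|$ denotes the length. Song and Zhang proved that the irreducible modules over the open stratum $\cS_e$ have dimension $\ell^{d_e/2}$, and that no irreducible module is larger \cite[Theorem 4.21]{SZ26}. They conjectured that for each $w$ there is an integer $N_w$ such that all irreducible modules over $\cS_w$ have dimension $\ell^{d_w/2}$ whenever $\ell$ is prime to $N_w$ \cite[Conjecture 4.22]{SZ26}.

Our first result gives the dimension on all strata, with no further condition on $\ell$. Let $Q\subset P$ be the root and weight lattices, and define
\begin{align}\label{eq:Cw}
 \Lambda=Q+(1-\sigma)P,\qquad C_w=Q/(1+w\sigma)\Lambda,\qquad r_w=|C_w/\ell C_w|.
\end{align}

\medskip
\noindent{\bf Theorem I} (Theorem \ref{thm:main}) \textit{Let $x\in\cS_w$. The algebra $A(x)$ has exactly $r_w$ irreducible modules, and each of them has dimension
$\big(\ell^{\dim\cS-|w|}/r_w\big)^{1/2}$.}
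\medskip

The group $C_w$ has rank $\dim\ker(1+w\sigma)$. Let $N_w$ be the order of its torsion subgroup. We obtain the conjecture together with its exact range of validity.

\medskip
\noindent{\bf Theorem II} (Corollary \ref{cor:conj}) \textit{Let $x\in\cS_w$. The irreducible $A(x)$-modules have dimension $\ell^{d_w/2}$ if and only if $\ell$ is prime to $N_w$. This is the case for all $w$ if $\ell$ is prime to the bad primes of $G$, and in particular for all odd $\ell$ if $G$ is of classical type.}
\medskip

For a group viewed as a symmetric space the strata are the double Bruhat cells, and Theorem II corresponds to the result of \cite{DP97}. The work on that case uses the relation of $\cO_\zeta[G]$ to quantum Borel subalgebras and quantum Schubert cells. We use instead the universal K-matrix $\cK$ of M.~Balagovi\'c and S.~Kolb \cite{BK19}, and Kolb's theorem \cite{Ko20} that the first tensor factor of
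\begin{align*}
 \Km=\Rm_{21}(1\ot\cK)\Rm
\end{align*}
lies in $B$. Kolb applied this to module categories and to the center of $B$. We apply $\Km$ to a $B$-invariant vector. The result is a matrix $L$ with entries in $A$ and a rule for moving any element of $A$ past $L$. Certain entries of $L$ become invertible modulo the radical of $A(x)$, and they count the irreducible modules. Neighbouring entries decide which generators of the small quantum group preserve the radical. This allows us to compare the fibres over $\cS_w$ and $\cS_{s_iw}$.

Several ingredients have precursors. The matrix $L$ appears in \cite{KS09} and \cite{DM20}, and the exchange relation is an instance of the link between braided module categories and quantum moment maps in \cite{BBJ18}. Moment maps were used over the big cell at roots of unity in \cite{GJS19}. Extremal matrix entries serve as normal elements for $\cO_q[G]$ in \cite{DL94} and \cite[Chapter 9]{Jo95}. Twists of the small quantum group by exponentials of divided powers occur in \cite{Ne19}.

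The paper has three further sections. Section \ref{sec:roots} collects facts on quantum groups at roots of unity. In Section \ref{sec:K} we specialize the K-matrix, prove the exchange relation and introduce the fibre algebras. Section \ref{sec:irr} contains the proofs of Theorems I and II.

\section{Quantum groups at roots of unity}\label{sec:roots}
In this preparatory section we fix notation and recall the quantum Frobenius morphism. We then describe the operators which will be used to compare different fibres.

\subsection{Quantum group notation}
Fix opposite Borel subgroups $B^\pm$ of $G$, simple roots $\alpha_i$ for $i\in I$, and Chevalley generators $e_i,f_i$ of $\g$. The invariant form is normalized so that short roots have square length $2$. We write $Q^+$ for the positive cone in $Q$ and $P^+$ for the dominant weights. We work over $\C(t)$ with $q=t^d$, where $d$ is even and so divisible that all fractional powers of $q$ below are powers of $t$.

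Let $U$ be the quantized enveloping algebra with generators $E_i$, $F_i$ and $K_\mu$ for $\mu\in P$. We set $K_i=K_{\alpha_i}$ and use the coproduct
\begin{align*}
 \Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\end{align*}
We write $T_i=T''_{i,1}$ for the braid group operators and $r_i,{}_ir$ for the skew derivations of $U^+$, as in \cite{Lus93}. The universal R-matrix satisfies $\Rm\Delta=\Delta^{\mathrm{op}}\Rm$ and has the form
\begin{align}\label{eq:R}
 \Rm=\Big(\sum_{\nu\in Q^+}R^+_\nu\ot R^-_\nu\Big)\kappa,\qquad R^+_\nu\ot R^-_\nu\in U^+_\nu\ot U^-_{-\nu},
\end{align}
with a sum over bases suppressed. Here $\kappa$ acts by $q^{-(\mu,\mu')}$ on a tensor product of vectors of weights $\mu$ and $\mu'$. The term for $\nu=0$ is $1\ot1$, and the term for $\nu=\alpha_i$ is $-(q_i-q_i^{-1})E_i\ot F_i$.

\subsection{The quantum Frobenius morphism}
Choose $t_0\in\C^\times$ such that $t_0^{d/2}$ is a primitive $\ell$-th root of unity, and put $\zeta=t_0^d$. Let $\cA$ be the local ring of $\C[t]$ at $t_0$, let $U_\cA$ be Lusztig's divided power form, and let $U_\zeta$ be its specialization at $t_0$. Let $\cC$ be the category of finite dimensional $U_\zeta$-modules of type 1. By a lattice we mean a $U_\cA$-stable lattice, graded by weights, in a finite dimensional $U$-module of type 1.

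A \emph{class scalar} is an operator on an object of $\cC$, or on a tensor product of two objects, which multiplies weight vectors by nonzero constants depending only on the classes of their weights in $P/Q$. Class scalars commute with $U_\zeta$.

We use the following standard facts, see \cite{Lus90}, \cite[Chapter 35]{Lus93} and \cite{APW91}.
\begin{enumerate}
\item[(a)] Every object of $\cC$ is a subquotient of the specialization of a lattice.
\item[(b)] The $E_i,F_i,K_i$, with $K_i^\ell=1$, generate a finite dimensional Hopf algebra $\su$. It is stable under commutators with $E_i^{(\ell)}$ and $F_i^{(\ell)}$.
\item[(c)] A finite dimensional $G$-module $V_0$ has a Frobenius pullback $V_0^\Fr\in\cC$. Its weights are those of $V_0$ multiplied by $\ell$. The algebra $\su$ acts trivially, $E_i^{(\ell)}$ and $F_i^{(\ell)}$ act by $e_i$ and $f_i$, and $T_i$ acts as it does at $t=1$. Pullbacks of simple modules are simple. For any $V\in\cC$ the invariants $V^\su$ form a submodule which is a Frobenius pullback.
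\item[(d)] The sum in \eqref{eq:R} specializes to an element of $\su\ot\su$. Hence $\Rm$ acts by a class scalar if one of the two factors is a Frobenius pullback.
\end{enumerate}

\begin{lem}\label{lem:gen}
There is an object $D\in\cC$ such that for every $V\in\cC$ the evaluation morphism $D\ot(D^*\ot V)^\su\to V$ is surjective.
\end{lem}
\begin{proof}
Here $D^*$ is the dual for which $D\ot D^*\to\C$ is a morphism, so that $(D^*\ot V)^\su=\Hom_\su(D,V)$. Choose $D$ faithful over $\su$. As $\su$ is self-injective, it is a direct summand of a sum of copies of $D$. Hence every $\su$-module is a quotient of such a sum.
\end{proof}

\subsection{The quantized coordinate ring}
Let $\cO_q$ be the Hopf algebra of matrix coefficients of finite dimensional $U$-modules of type 1. Let $\cO_\cA$ be the span of the matrix coefficients of lattices, and let $\cO=\cO_\zeta[G]$ be its specialization. These are right module algebras under $(a\ra y)(y')=a(yy')$. The algebra $\cO$ is a domain. The matrix coefficients of Frobenius pullbacks form a central subalgebra $\C[G]=\cO^\su$, see \cite{DL94} and \cite[III.7]{BG02}.

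\begin{lem}\label{lem:twist}
Let $z\in\C$, $\Psi=\exp(zF_i^{(\ell)})$ and $h=\exp(zf_i)\in G$. Let $A\subset\cO$ be a $U_\zeta$-stable subalgebra.
\begin{enumerate}
\item For $\varphi\in\C[G]$ and $a\in\cO$ one has $(\varphi a)\ra\Psi=\varphi(h\,\cdot\,)\,(a\ra\Psi)$.
\item The operator $\Psi$ permutes the ideals of $A$ which are stable under $F_i$ and $K_i$. It also permutes the $\su$-stable ideals.
\end{enumerate}
The same holds with $E_i,e_i$ in place of $F_i,f_i$.
\end{lem}
\begin{proof}
As $K_i^\ell=1$, we have $\Delta(F_i^{(\ell)})=F_i^{(\ell)}\ot1+1\ot F_i^{(\ell)}+\Omega$, where $\Omega$ is a linear combination of the elements $F_i^k\ot K_i^{-k}F_i^{\ell-k}$ with $0<k<\ell$. The three summands commute, and hence
\begin{align*}
 \Psi\ot\Psi=\exp(-z\Omega)\,\Delta(\Psi).
\end{align*}
Since $\Omega$ annihilates $\varphi\ot a$, this gives (1). If an ideal $\mathcal I$ is stable under $F_i$ and $K_i$, then $\Omega$ preserves $\mathcal I\ot A$ and $A\ot\mathcal I$. The displayed formula then shows that $\mathcal I\ra\Psi$ is an ideal. Finally, $\Psi$ commutes with $F_i$ and $K_i$, it normalizes $\su$ by (b), and its inverse has the same form.
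\end{proof}

\section{The universal K-matrix at a root of unity}\label{sec:K}
We now bring in quantum symmetric pairs. After recalling the K-matrix we show that it can be specialized at $t_0$ and compute it on Frobenius pullbacks. The main result of the section is the exchange relation in Proposition \ref{prop:exchange}.

\subsection{Quantum symmetric pairs}
Let $(X,\tau)$ be a Satake diagram and let $w_X$ be the longest element of the parabolic subgroup $W_X$. Put $\Theta=-w_X\tau$ and $\sigma=-w_0\tau$, so that $\Theta=w_Xw_0\sigma$. The right coideal subalgebra $B\subset U$ is generated by the $E_j,F_j$ with $j\in X$, the $K_\mu$ with $\Theta\mu=\mu$, and the elements
\begin{align*}
 B_i=F_i+Y_i,\qquad Y_i=c_iX_iK_i^{-1},\qquad X_i=\pm T_{w_X}(E_{\tau(i)})\qquad(i\notin X).
\end{align*}
The signs are those of \cite[Section 5]{BK19}. We use standard parameters $c_i\in\pm q^{\Z/2}$ which satisfy the conditions of \cite[Section 3.3]{Ko20}, namely
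\begin{align*}
 c_{\tau(i)}=q^{(\alpha_i,\Theta\alpha_i-2\rho_X)}\overline{c_i},\qquad c_{\sigma(i)}=c_i,\qquad c_{\tau(i)}=c_i\ \text{ if }(\alpha_i,\Theta\alpha_i)=0.
\end{align*}
Here $2\rho_X$ is the sum of the positive roots for $X$, and the bar denotes the bar involution. One may for instance take $c_i=q^{(\alpha_i,\Theta\alpha_i-2\rho_X)/2}$. Within this class of parameters the second condition only concerns signs, and it can be arranged by rescaling the generators of $U$ by constants.

At $t=1$ the element $B_i$ becomes $f_i+\theta(f_i)$, where $\theta$ is an involution with Satake diagram $(X,\tau)$. The group $G^\theta$ is connected \cite{St68}. Set $\cS=G/G^\theta$. The Iwasawa decomposition gives
\begin{align}\label{eq:dimS}
 \dim\cS=|w_Xw_0|+\dim\ker(1+\Theta).
\end{align}

The universal K-matrix is
\begin{align}\label{eq:K}
 \cK=\Xf\,\xi\,T_{w_X}^{-1}T_{w_0}^{-1}\sigma.
\end{align}
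Here $\Xf=\sum_{\mu\in Q^+}\Xf_\mu$ is the quasi K-matrix, with $\Xf_\mu\in U^+_\mu$ and $\Xf_0=1$. It commutes with $E_j,F_j$ for $j\in X$ and satisfies $B_i\Xf=\Xf\overline{B_i}$. The operator $\xi$ acts on vectors of weight $\lambda$ by
\begin{align}\label{eq:xi}
 \xi(\lambda)=\gamma(\lambda)\,q^{-(\lambda^+,\lambda^+)+\sum_k(\tilde\alpha_k,\tilde\alpha_k)\lambda(\varpi_k^\vee)},
\end{align}
where $\lambda^+=(\lambda+\Theta\lambda)/2$ and $\tilde\lambda=(\lambda-\Theta\lambda)/2$, the $\varpi_k^\vee$ are the fundamental coweights, and $\gamma:P\to\C^\times t^\Z$ is a homomorphism with $\gamma(Q)\subset\pm q^{\Z/2}$.

For a module $V$ let $V^\sigma$ denote its twist by $\sigma$. Because of the last factor in \eqref{eq:K}, we regard $\cK$ as a natural family of linear isomorphisms $V\to V^\sigma$.

\begin{thm}[{\cite{BK19}, \cite[Theorems 3.7, 3.16]{Ko20}}]\label{thm:K}
The operator $\cK$ commutes with $B$ and satisfies $\Delta(\cK)=\Km\cdot(\cK\ot1)$, where $\Km=\Rm_{21}(1\ot\cK)\Rm$. Pairing the second tensor factor of $\Km$ with any matrix coefficient gives an element of $B$.
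\end{thm}

Let $\dot\theta\in G\sigma$ be the value of $\cK'=\Xf^{-1}\cK$ at $t=1$. It normalizes the maximal torus and acts on weights by $\Theta$. As $\cK'B_i=\overline{B_i}\cK'$, it commutes with $f_i+\theta(f_i)$, and it also commutes with $f_j$ for $j\in X$. Comparing weights we get $\mathrm{Ad}(\dot\theta)(f_i)=\theta(f_i)$ for all $i$, and hence $\mathrm{Ad}(\dot\theta)=\theta$. In particular, $\dot\theta$ is semisimple, and the map
\begin{align*}
 g:\cS\to G\sigma,\qquad g(hG^\theta)=h\dot\theta h^{-1}
\end{align*}
is a closed embedding. We define $\cS_w=g^{-1}(B^+w\sigma B^-)$.

\subsection{Specialization of $\cK$}
The following argument with skew derivations is modelled on \cite[Proposition 3.10]{Ko20}.

\begin{lem}\label{lem:int}
One has $\Xf_\mu\in U_\cA$ for all $\mu$, and $\Xf_\mu=0$ unless $\mu\in(1-\Theta)Q$.
\end{lem}
\begin{proof}
By our assumption on $\ell$, the $\cA$-algebra generated by the $F_i$ contains all root vectors $F_\beta$, and their ordered monomials form a basis of it. By the orthogonality of PBW bases \cite[Chapter 8]{Ja96}, its dual lattice under the standard pairing is $U^+_\cA=U^+\cap U_\cA$. Up to a unit, $r_i$ is adjoint to multiplication by $F_i$. Hence an element $y\in U^+_\mu$ with $\mu\neq0$ lies in $U^+_\cA$ if all $r_i(y)$ do, and it vanishes if all $r_i(y)$ vanish. By \cite[Proposition 6.1]{BK19} we have $r_j(\Xf_\mu)=0$ for $j\in X$ and
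\begin{align*}
 r_i(\Xf_\mu)=-(q_i-q_i^{-1})\,\Xf_{\mu-\alpha_i+\Theta\alpha_i}\,\overline{c_iX_i}\qquad\text{for }i\notin X.
\end{align*}
Both claims follow by induction on the height of $\mu$.
\end{proof}

Thus \eqref{eq:K} defines a natural operator on all objects of $\cC$. By (a) it still satisfies the coproduct formula in Theorem \ref{thm:K}. The elements $H_n$ in the next proof are versions of the $\imath$divided powers of \cite{BW21}, whose Frobenius images are studied in \cite{BS21}.

\begin{prop}\label{prop:Frob}
On Frobenius pullbacks $\cK$ acts as $\dot\theta$ times a class scalar.
\end{prop}
\begin{proof}
For $\alpha\in Q$, the exponent of $q$ in \eqref{eq:xi} takes values at $\ell\lambda$ and $\ell(\lambda+\alpha)$ which differ by an element of $\frac\ell2\Z$. Moreover, the value of $\gamma(\ell\alpha)$ at $t_0$ equals the value of $\gamma(\alpha)$ at $1$. Together with (c) this shows that $\cK'$ acts as $\dot\theta$ times a class scalar.

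It remains to show that $\Xf$ acts as the identity. It acts by a series $n=\sum_\beta n_\beta$, where $n_\beta\in U(\mathfrak n^+)_\beta$ is the image of $\Xf_{\ell\beta}$. By (d) and the coproduct formula, $\Delta(n)$ and $n\ot n$ agree up to a class scalar. This scalar is trivial because $n_0=1$. Suppose that $n\neq1$, and choose $\beta\ne0$ of minimal height with $n_\beta\neq0$. Then $n_\beta$ is primitive, and so it is a root vector.

Lemma \ref{lem:int} gives $\ell\beta\in(1-\Theta)Q$. Hence $\Theta\beta=-\beta$ and $2\beta\in(1-\Theta)Q$. As $\ell$ is odd we get $\beta\in(1-\Theta)Q$. Thus $\beta=\tilde\beta$ is a restricted root which is divisible by $2$ in the restricted root lattice. It therefore belongs to a component $I'$ of the Satake diagram with non-reduced restricted root system. Such components have type AIII, AIV, CII, DIII, EIII or FII. Inspection of the non-reduced entries of Araki's table \cite{Ar62} shows that $\Theta\alpha_i\neq-\alpha_i$ for all $i\in I'$.

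Let $i\in I'\setminus X$ and $\omega=q_i^2$. As $X_i$ is not a multiple of $E_i$, we have ${}_ir(X_i)=0$, see \cite[Section 5]{BW21}. By \cite[Proposition 3.1.6]{Lus93} the element $Z=Y_iF_i-\omega F_iY_i$ is then a multiple of $r_i(X_i)$. So it is a polynomial in the $E_j$ with $j\in X$, and these commute with $F_i$ and $B_i$ \cite[Section 5]{Ko14}. Write $(k)=(1-\omega^k)/(1-\omega)$ and
\begin{align*}
 H_m=\sum_{k=0}^m\frac{F_i^k}{(k)!}\,\frac{Y_i^{m-k}}{(m-k)!}.
\end{align*}
From $Y_iF_i^k=\omega^kF_i^kY_i+(k)ZF_i^{k-1}$ we obtain $B_iH_m=(m+1)H_{m+1}+ZH_{m-1}$. Hence all $H_m$ lie in $B$ and commute with $\cK$. They also lie in $U_\cA$. By (c), and since $c_i^\ell$ at $t_0$ equals $c_i$ at $1$, the element $H_\ell$ acts on Frobenius pullbacks by $f_i+\theta(f_i)$.

It follows that $n$ commutes with $f_i+\theta(f_i)$ for $i\in I'\setminus X$. It also commutes with $f_j$ for $j\in X$. Taking components of weight $\beta-\alpha_i$ and using the minimality of $\beta$, we get $[f_i,n_\beta]=0$ for all $i\in I'$. This is impossible for a positive root vector in this component.
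\end{proof}

\subsection{The exchange relation}
The quantum symmetric space is the subalgebra
\begin{align*}
 A_q=\{a\in\cO_q\mid a(yb)=\varepsilon(b)a(y)\text{ for all }y\in U,\ b\in B\}.
\end{align*}
Let $A=\cO_\zeta[\cS]$ be the specialization of $A_q\cap\cO_\cA$. It is a $U_\zeta$-stable subalgebra of $\cO$.

For a module $V$ let $M=M_V$ be the matrix of functions given by $M(y)=y|_V$, and define
\begin{align*}
 L=L_V=M_{V^\sigma}\,\cK\,M_V^{-1},\qquad\text{so that}\qquad L(y)=y_{(1)}\cK S(y_{(2)}).
\end{align*}
We write $\langle f,Lv\rangle$ for the entry of $L$ given by $v\in V$ and a functional $f$ on $V^\sigma$. The definition gives
\begin{align}\label{eq:equiv}
 L\ra y=y_{(1)}\,L\,S(y_{(2)}).
\end{align}
As $B$ is a right coideal and commutes with $\cK$, the entries of $L$ lie in $A_q$. By Lemma \ref{lem:int} and (a) we obtain $L_V\in A\ot\Hom(V,V^\sigma)$ for all $V\in\cC$, naturally in $V$.

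\begin{prop}\label{prop:exchange}
For $V,V'\in\cC$ one has
\begin{align}\label{eq:fusion}
 L_{V\ot V'}=\Rm_{21}L_2\,\Rm_{12}L_1.
\end{align}
Write two copies of the R-matrix as $\Rm=\sum r'\ot r''=\sum s'\ot s''$. Then
\begin{align}\label{eq:exchange}
 a\,\langle f,Lv\rangle=\sum\langle fs',L\,r''v\rangle\,(a\ra s''r')\qquad\text{for all }a\in A.
\end{align}
\end{prop}
\begin{proof}
By (a) it suffices to prove both formulas over $\C(t)$. The relation $\Rm_{12}M_1M_2=M_2M_1\Rm_{12}$ gives
\begin{align}\label{eq:RLR}
 \Rm_{21}L_2\Rm_{12}M_1=\Rm_{21}M_2\cK_2M_1\Rm_{12}M_2^{-1}=M_1M_2\,\Km\,M_2^{-1}.
\end{align}
Multiplying on the right by $\cK_1M_1^{-1}$ we get \eqref{eq:fusion}.

Every $a\in A_q$ has the form $a(y)=f'(yv')$ for a $B$-invariant vector $v'$. By Theorem \ref{thm:K} the first tensor factor of $\Km$ lies in $B$. Hence
\begin{align*}
 \Km(v'\ot v)=v'\ot(\varepsilon\ot\mathrm{id})(\Km)v=v'\ot\cK v.
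\end{align*}
Applying \eqref{eq:RLR} to $v'$ in the first factor, we obtain $\Rm_{21}L_2\Rm_{12}(Mv')_1=(Mv')_1L_2$. Pairing the first factor with $f'$ gives \eqref{eq:exchange}.
\end{proof}

\subsection{The fibre algebras}
Specialization at $t=1$ shows that the $B$-invariants in a simple module $V(\lambda)$ have at most the dimension of the classical $G^\theta$-invariants. By the Cartan--Helgason theorem this dimension is at most one, and it is zero unless $\lambda\in(1-\Theta)P$. Hence the weight decomposition for the action $\ra$ has the form $A=\bigoplus_{\eta\in\Lambda}A_\eta$, with $\Lambda$ as in \eqref{eq:Cw}.

The central subalgebra $\C[\cS]$ and the fibre algebras $A(x)=A/\m_xA$ form the setting of \cite{SZ26}. We give proofs of the properties which we need.

\begin{prop}\label{prop:fibres}
\begin{enumerate}
\item One has $A^\su=\C[\cS]$, and $A$ is a finitely generated $\C[\cS]$-module.
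\item The dimension of $A(x)$ does not depend on $x\in\cS$, and $A(x)$ has no nonzero proper $\su$-stable ideal.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Proposition \ref{prop:Frob}, on Frobenius pullbacks $L$ coincides with the map $g$ up to a class scalar. As $g$ is a closed embedding, $A$ contains $\C[\cS]$.

Filter $A_q$ by the height of highest weights and specialize the filtration. By Weyl's dimension formula and \eqref{eq:dimS}, this gives an algebra filtration of $A$ whose $n$-th step has dimension $O(n^{\dim\cS})$. The algebra $\C[\cS]$ has growth of degree $\dim\cS$, and so $A$ has finite rank over it. In particular, every element of $A^\su=A\cap\C[G]$ is algebraic over $\C(\cS)$. It is therefore fixed by the connected group $G^\theta$.

Now apply the analog of Lemma \ref{lem:gen} for right modules. The space $N=(D^*\ot A)^\su$ is a $G$-equivariant $\C[\cS]$-module of finite rank. As $\cS$ is homogeneous, $N$ is the module of sections of a vector bundle, and hence it is finitely generated. The algebra $A$ is a quotient of the $\C[\cS]$-module $D\ot N$.

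(2) Since $A$ is a domain, $A\ot_{\C[\cS]}\C(\cS)$ is a finite dimensional division algebra in characteristic zero. Its trace form is nondegenerate, and so $A(x)$ is semisimple for general $x$. By (1) and generic flatness we also have $A(x)^\su=\C$ for general $x$. At such a point a $\su$-stable ideal is generated by a central idempotent $p$ fixed by all $K_i$. From $p=p^2$ we get $p\ra E_i=2p\,(p\ra E_i)$ and hence $p\ra E_i=0$. Likewise $p\ra F_i=0$. Thus $p\in\{0,1\}$.

By Lemma \ref{lem:twist}, each operator $\Psi$ induces a linear isomorphism $A(hx)\to A(x)$ which matches the $\su$-stable ideals. The corresponding elements $h$ generate $G$, which is transitive on $\cS$. This proves (2) for all $x$.
\end{proof}

The finite group $H_\ell=\Hom(\Lambda/\ell\Lambda,\C^\times)$ acts on $A$ through the weight grading. It fixes $\C[\cS]$, whose weights lie in $\ell\Lambda$, and so it acts on each $A(x)$. For $\nu\in Q+(1+\sigma)P$ one has $(\nu,\Lambda)\subset\Z$, and then $K_\nu$ acts on $A$ as an element of $H_\ell$.

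\section{Irreducible representations}\label{sec:irr}
In this section we fix $x\in\cS_w$ and put $u=w\sigma$. Let $J$ be the Jacobson radical of $A(x)$ and let $\Ab(x)=A(x)/J$. The proof of Theorem I has two steps. We first count the simple factors of $\Ab(x)$, and then we compute its dimension by induction on $|w|$. Both steps rely on the same entries of $L$.

\subsection{Extremal entries of $L$}
\begin{lem}\label{lem:trans}
The group $H_\ell$ permutes the maximal ideals of $A(x)$ transitively. In particular, every proper $H_\ell$-stable ideal of $A(x)$ lies in $J$.
\end{lem}
\begin{proof}
Let $\mathcal I$ be the intersection of an orbit of maximal ideals. The skew derivations $E_i$ and $F_i$ map $\mathcal I^n$ into $\mathcal I^{n-1}$. As $\su$ is finite dimensional, $\mathcal I^n$ lies in $\{a\mid a\ra\su\subset\mathcal I\}$ for large $n$. This set is a proper $\su$-stable ideal, and so it is zero by Proposition \ref{prop:fibres}. Hence $\mathcal I$ is nilpotent, and the orbit contains all maximal ideals.
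\end{proof}

For $\lambda\in P^+$ let $V\in\cC$ be the Weyl module generated by a lowest weight vector $v$ of weight $-\lambda$. We write $L_f=\langle f,Lv\rangle$. We say that a functional $f$ on $V^\sigma$ has degree $\mu$ if it vanishes on all weight spaces of weight different from $\mu$. For such $f$, formulas \eqref{eq:R} and \eqref{eq:exchange} give
\begin{align}\label{eq:comm}
 a\,L_f=\sum_{\nu\in Q^+}L_{fR^+_\nu}\,(a\ra R^-_\nu K_{\lambda-\mu+\nu}),
\end{align}
where $fR^+_\nu$ has degree $\mu-\nu$. This relation makes sense in $A(x)$, by (d) and because $\lambda-\mu\in Q+(1+\sigma)P$. Moreover, \eqref{eq:equiv} gives
\begin{align}\label{eq:F}
 L_f\in A_{\lambda+\mu},\qquad L_f\ra F_i=\zeta^{-(\lambda,\alpha_i)}L_{fF_i}.
\end{align}
The weight $-u\lambda$ of $V^\sigma$ is extremal, and its weight space is one-dimensional. We set $c_\lambda=L_f$ for a nonzero functional $f$ of this degree.

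\begin{prop}\label{prop:normal}
If $f$ has degree $\mu\notin-u\lambda+Q^+$, then $L_f$ vanishes in $\Ab(x)$. The element $c_\lambda$ has weight $(1-u)\lambda$, it is invertible in $\Ab(x)$, and
\begin{align}\label{eq:normal}
 a\,c_\lambda=c_\lambda\,(a\ra K_{(1+u)\lambda})\qquad\text{for all }a\in\Ab(x).
\end{align}
\end{prop}
\begin{proof}
Let $\Sigma_n$ be the set of weights for which the image of $L_{V^{\ot n}}v^{\ot n}$ in $\Ab(x)\ot(V^\sigma)^{\ot n}$ has a nonzero component. Let $\mu$ be any minimal element of $\Sigma_1$, and choose $f$ of degree $\mu$ such that $c=L_f$ is nonzero in $\Ab(x)$. By minimality, \eqref{eq:comm} reduces to $ac=c\,(a\ra K_{\lambda-\mu})$. Hence $c\Ab(x)$ is a nonzero $H_\ell$-stable ideal, and $c$ is invertible by Lemma \ref{lem:trans}. It remains to show that $-u\lambda$ is the smallest element of $\Sigma_1$.

Apply \eqref{eq:fusion} to $v^{\ot(n-1)}\ot v$. As $v$ is a lowest weight vector, $\Rm_{12}$ acts there as $K_\lambda\ot1$. The operator $\Rm_{21}$ is invertible and preserves the total weight. Since $c$ is invertible, induction gives
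\begin{align}\label{eq:support}
 n\mu\in\Sigma_n\subset\Sigma_1+\dots+\Sigma_1\qquad(n\text{ summands}).
\end{align}

By Lemma \ref{lem:gen} there is a surjection $D\ot V_0^\Fr\to V^{\ot n}$ with $V_0^\Fr\subset D^*\ot V^{\ot n}$. Let $\Pi$ be the set of weights of $D$. Lift $v^{\ot n}$ to a sum $\sum_j d_j\ot v_j$ in which each $v_j$ has weight in $-n\lambda-\Pi$. All weights of $V_0^\Fr$ lie in $-n\lambda-\Pi+Q^+$. Hence the weights occurring in $B^-v_j$ lie in $-n\lambda+\Pi'$, where
\begin{align*}
 \Pi'=(-\Pi+Q^+)\cap(-\Pi-Q^+)
\end{align*}
is finite and independent of $n$. By (d), Proposition \ref{prop:Frob} and \eqref{eq:fusion}, over $A(x)$ the operator $L$ on $D\ot V_0^\Fr$ equals $L_D\ot g(x)$ up to class scalars. As $g(x)\in B^+uB^-$, we obtain
\begin{align*}
 \Sigma_n\subset-nu\lambda+u\Pi'+\sigma\Pi+Q^+.
\end{align*}
This applies to $n\mu$. Dividing by $n$ and letting $n$ grow shows that the element $\mu+u\lambda$ of $Q$ has nonnegative coefficients. Thus $\Sigma_1\subset-u\lambda+Q^+$.

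Finally, the module generated by $v^{\ot\ell}$ maps onto the Frobenius pullback of the simple $G$-module of lowest weight $-\lambda$. There $g(x)$ sends the lowest weight vector to a vector with a nonzero component of weight $-\ell u\lambda$. Hence $-\ell u\lambda\in\Sigma_\ell$. By the inclusion in \eqref{eq:support} and the previous paragraph, this forces $-u\lambda\in\Sigma_1$.
\end{proof}

\subsection{The number of irreducible modules}
Note that $\Lambda=Q+(1-u)P$. Moreover $(1+u)\Lambda\subset Q$ because $u^2\in W$, and so the group $C_w$ in \eqref{eq:Cw} is well defined.

\begin{prop}\label{prop:number}
The algebra $\Ab(x)$ is a product of $r_w$ matrix algebras of equal size.
\end{prop}
\begin{proof}
By Lemma \ref{lem:trans} the simple factors have equal size, and the center of $\Ab(x)$ is a transitive permutation module for $H_\ell$. So the number of factors is the order of the group $\Gamma\subset\Lambda/\ell\Lambda$ of weights of central elements. Consider the pairing
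\begin{align*}
 P/\ell P\times\Lambda/\ell\Lambda\to\Z/\ell\Z,\qquad(\lambda,\eta)\mapsto((1+u)\lambda,\eta).
\end{align*}
The two groups on the left have the same order, and hence so do the left kernel $\Gamma_1$ and the right kernel $\Gamma_2$. Central elements commute with all $c_\lambda$, so $\Gamma\subset\Gamma_2$ by \eqref{eq:normal}.

Conversely, if $\lambda\in P^+$ represents an element of $\Gamma_1$, then $c_\lambda$ is central. Hence $1-u$ maps $\Gamma_1$ to $\Gamma$. For such $\lambda$, pairing with the simple roots gives $(1+u)\lambda\in\ell P$, and so $(1-u)\lambda\equiv2\lambda$ modulo $\ell P$. As $\ell$ is odd, the map $\Gamma_1\to\Gamma$ is injective. Therefore $\Gamma=\Gamma_2$.

The pairing of $P$ with $Q$ is perfect modulo $\ell$. Hence $\Gamma_2$ is the kernel of $1+u:\Lambda/\ell\Lambda\to Q/\ell Q$. It has the same order as the cokernel $C_w/\ell C_w$.
\end{proof}

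\subsection{The radical}
Let $J_i$ be the set of all $a\in A(x)$ with $a\ra F_i^k\in J$ for all $k\ge0$. By Lemma \ref{lem:trans} it is the largest proper ideal which is stable under $F_i$ and $H_\ell$.

\begin{lem}\label{lem:step}
If $|s_iw|>|w|$ then $J_i=J$. If $|s_iw|<|w|$ then
\begin{align*}
 \dim A(x)/J_i=\ell\,\dim\Ab(x).
\end{align*}
\end{lem}
\begin{proof}
Coroots are primitive in the coroot lattice. So we can choose $\lambda\in P^+$ such that for $\mu=-u\lambda$ the integer $n=\langle\mu,\alpha_i^\vee\rangle$ is not divisible by $\ell$. Let $v_\mu\in V^\sigma$ be an extremal vector of weight $\mu$.

Suppose that $|s_iw|>|w|$. Then $u^{-1}\alpha_i$ is positive, $n<0$, and $E_iv_\mu\ne0$. Choose $f$ of degree $\mu+\alpha_i$ with $f(E_iv_\mu)\neq0$. By Proposition \ref{prop:normal}, only $\nu=0$ and $\nu=\alpha_i$ contribute to \eqref{eq:comm} modulo $J$. Hence
\begin{align*}
 aL_f\equiv L_f\,(a\ra K_{\lambda-\mu-\alpha_i})+z\,c_\lambda\,(a\ra F_iK_{\lambda-\mu})\pmod J
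\end{align*}
for some $z\in\C^\times$. As $c_\lambda$ is invertible, $a\in J$ implies $a\ra F_i\in J$. Thus $J_i=J$.

Suppose that $|s_iw|<|w|$. Then $n>0$ and $F_iv_\mu\neq0$. Choose $f$ of degree $\mu-\alpha_i$ with $f(F_iv_\mu)\ne0$, and put $y=L_f$. Then $y\in J$ by Proposition \ref{prop:normal}, while $y\ra F_i$ is a nonzero multiple of $c_\lambda$ by \eqref{eq:F}. For $0\le k\le\ell$ set
\begin{align*}
 J^{[k]}=\{a\in A(x)\mid a\ra F_i^j\in J\text{ for all }j<k\}.
\end{align*}
Then $J^{[0]}=A(x)$, and $J^{[\ell]}=J_i$ because $F_i^\ell=0$. For $k<\ell$ the operator $F_i^k$ embeds $J^{[k]}/J^{[k+1]}$ in $\Ab(x)$. It suffices to show that this embedding is onto.

Let $a\in A(x)$ and expand $(ay^k)\ra F_i^j$ by the Leibniz rule. Every term lies in $J$ unless $F_i$ acts on each of the $k$ factors $y$. Hence $ay^k\in J^{[k]}$, and modulo $J$ the element $(ay^k)\ra F_i^k$ is a nonzero multiple of $[k]_i!\,a\,c_\lambda^k$. The quantum factorial does not vanish at $\zeta$ for $k<\ell$, and $c_\lambda$ is invertible. This proves surjectivity.
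\end{proof}

\begin{lem}\label{lem:open}
If $w=e$ then $A(x)$ is semisimple.
\end{lem}
\begin{proof}
By Lemma \ref{lem:step} the ideal $J$ is stable under all $F_i$. Fix $i$ and let $\lambda$ be the $i$-th fundamental weight, so that $F_iE_iv=v$. As $u=\sigma$, the functional $f$ defining $c_\lambda$ is supported on the lowest weight space of $V^\sigma$. Put $y=\langle f,LE_iv\rangle$. Formulas \eqref{eq:R} and \eqref{eq:exchange} give
\begin{align*}
 a\,y=y\,(a\ra K_\nu)+z\,c_\lambda\,(a\ra E_iK_\nu),\qquad\nu=\lambda+\sigma\lambda-\alpha_i,
\end{align*}
for some $z\in\C^\times$. Hence $J$ is also stable under $E_i$. Now Proposition \ref{prop:fibres} gives $J=0$.
\end{proof}

\begin{prop}\label{prop:radical}
For all $x\in\cS_w$ one has $\dim A(x)=\ell^{|w|}\dim\Ab(x)$.
\end{prop}
\begin{proof}
We use induction on $|w|$, starting from Lemma \ref{lem:open}. Let $|s_iw|<|w|$ and $h=\exp(f_i)$. Then $h\in B^-\cap B^+s_iB^+$. As $u^{-1}\alpha_i$ is negative, we have $B^+s_iB^+uB^-=B^+s_iuB^-$. Hence $hx\in\cS_{s_iw}$.

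The operator $\exp(F_i^{(\ell)})$ commutes with $H_\ell$. By Lemma \ref{lem:twist} it induces a linear isomorphism $A(hx)\to A(x)$ which matches the ideals stable under $F_i$ and $H_\ell$. So the largest proper ideals of this kind have the same codimension. Lemma \ref{lem:step}, applied at $hx$ and at $x$, gives $\dim\Ab(hx)=\ell\dim\Ab(x)$. As $\dim A(hx)=\dim A(x)$, this completes the induction.
\end{proof}

\subsection{The dimension formula}
\begin{thm}\label{thm:main}
Let $x\in\cS_w$. The algebra $A(x)$ has dimension $\ell^{\dim\cS}$, and it is semisimple if and only if $w=e$. It has exactly $r_w$ irreducible modules up to isomorphism. They are permuted transitively by $H_\ell$, and their dimension $m$ satisfies
\begin{align*}
 r_w\,m^2=\ell^{\dim\cS-|w|}.
\end{align*}
\end{thm}
\begin{proof}
Propositions \ref{prop:number} and \ref{prop:radical} give
\begin{align}\label{eq:count}
 \dim A(x)=\ell^{|w|}r_w\,m^2.
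\end{align}
The left hand side is independent of $x$, and we evaluate it at the base point. There $g(x)=\dot\theta$, so $w=w_Xw_0$ and $u=\Theta$. The counit gives a one-dimensional module, and hence $m=1$. As $\Theta$ is an involution, $C_w=Q/(1+\Theta)Q$ has no odd torsion. Thus $r_w=\ell^{\dim\ker(1+\Theta)}$, and \eqref{eq:dimS} gives $\dim A(x)=\ell^{\dim\cS}$. The remaining claims follow from \eqref{eq:count}, Lemma \ref{lem:trans} and Proposition \ref{prop:radical}.
\end{proof}

Recall that $N_w$ is the order of the torsion subgroup of $C_w$. The first half of the next proof is the lattice statement which is needed for $\cO_\zeta[G]$ in \cite{DP97}.

\begin{lem}\label{lem:good}
Every odd prime divisor of $N_w$ is a bad prime for $G$.
\end{lem}
\begin{proof}
Let $p$ be an odd good prime. By \cite{Ca72} the element $u^2\in W$ is a product of reflections in linearly independent roots $\beta_1,\dots,\beta_k$. The coefficients of $(1-u^2)\lambda$ with respect to the $\beta_j$ are obtained from the integers $\langle\lambda,\beta_j^\vee\rangle$ by a unitriangular integer matrix. Hence the index of $(1-u^2)P$ in $\sum_j\Z\beta_j$ is the order of the torsion subgroup of $Q^\vee/\sum_j\Z\beta_j^\vee$. As $p$ is good, neither this group nor $Q/\sum_j\Z\beta_j$ has $p$-torsion \cite[I.4]{SS70}. Therefore $N=\Z_p\ot Q/(1-u^2)P$ is a free $\Z_p$-module.

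Now $u$ acts on $N$ as an involution, and $\Z_p\ot C_w=N/(1+u)N$. As $p$ is odd, this quotient is isomorphic to the $(-1)$-eigenspace of $u$, and so it is free.
\end{proof}

The standard Poisson structure of $G$ descends to $\cS$. Under $g$ it corresponds to the structure on the twisted conjugacy class considered in \cite{Lu14}, since both are Poisson homogeneous and vanish at the base point. By \cite{Lu14} its rank on $\cS_w$ is the number $d_w$ in \eqref{eq:dw}. The following corollary is therefore \cite[Conjecture 4.22]{SZ26}, with an optimal choice of $N_w$.

\begin{cor}\label{cor:conj}
Let $x\in\cS_w$. The irreducible $A(x)$-modules have dimension $\ell^{d_w/2}$ if and only if $\ell$ is prime to $N_w$. If $\ell$ is prime to the bad primes of $G$, then this holds at every point of $\cS$, and $A(x)$ has $\ell^{\dim\ker(1+w\sigma)}$ irreducible modules.
\end{cor}
\begin{proof}
Let $C'$ be the torsion subgroup of $C_w$. Then $r_w=\ell^{\dim\ker(1+u)}\,|C'/\ell C'|$. By Theorem \ref{thm:main} we get $m^2=\ell^{d_w}/|C'/\ell C'|$. The denominator is $1$ exactly when $\ell$ is prime to $N_w$. The last statement follows from Lemma \ref{lem:good}.
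\end{proof}

\begin{rema}
The condition on bad primes cannot be dropped. Let $\theta$ be the split involution in type $F_4$ and let $\ell=3$. Then $\sigma=\mathrm{id}$ and $\dot\theta\in B^+w_0B^+$, so all strata are nonempty by \cite{CLT10}. Choose $w$ such that $-w$ is a Coxeter element of the subsystem $A_2\times\tilde A_2$. It has order $3$ and no nonzero fixed vector, and hence $C_w\cong(\Z/3\Z)^2$. Over each point of $\cS_w$ there are nine irreducible modules, and their dimension is $3^{d_w/2-1}$.
\end{rema}

\end{document}
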